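# Density-Dependent McKean–Vlasov Diffusions: One-Particle Likelihood Expansions and Sharp Propagation of Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the diffusion $dY_t=-\Xi(p_t(Y_t))\nabla\Phi(Y_t)\,dt+\sqrt2\,dW_t$ on $\mathbb R^d$ and its approximation by $N$ particles interacting through clipped, shifted histograms of bandwidth $h$. Put $\eta=h^2+((N-1)h^d)^{-1}$. Belomestny and Morozova bounded the relative entropy of $k$ particles by $k\eta$, up to logarithms. When $\Xi'$ and $\nabla\Phi$ are Lipschitz and the limit density is regular, we prove
$$\operatorname{Ent}(P^{N,k}_t\mid p_t^{\otimes k})\le C_T\,(k\eta^2+k^2/N^2)$$
for all $k\le N$ and $h\le1$, with an extra factor $1+|\log h|$ in the last term if $d=2$. For fixed $k$, the total variation rate improves from $N^{-1/(d+2)}$ to $N^{-2/(d+2)}$ with no change to the algorithm. A lower bound of order $k\eta^2+k^2/N^2$ holds for density-dependent Ornstein–Uhlenbeck models. For merely Lipschitz $\Xi$ we prove the bound $C_Tk\eta$ on path space, and show that it cannot be squared.

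## 1. Introduction

The drift of the diffusion
$$dY_t=-\Xi(p_t(Y_t))\nabla\Phi(Y_t)\,dt+\sqrt2\,dW_t,\qquad \mathcal L(Y_t)=p_t(x)\,dx,\tag{1.1}$$
depends on the value of its own density at the current position. A particle approximation must estimate that value from the particles, and the estimation error is multiplied by a force that may be unbounded. Belomestny and Morozova [2] proposed clipped, shifted histograms, which can be evaluated in time linear in $N$. Their main theorem gives, for the law $P_t^{N,k}$ of $k$ particles,
$$\operatorname{Ent}(P^{N,k}_t\mid p_t^{\otimes k})\le C_Tk\Big(h^2(1+|\log h|)+\frac{h^{-d}+\log N}{N}\Big).\tag{1.2}$$

Up to logarithms, the bracket is the mean squared error $\eta$ of a histogram. It appears because the proof compares path laws, and so pays for the whole squared drift error. Most of that error is invisible at a fixed time. The histogram bias is a sawtooth of period $h$, and the sampling noise is nearly centred and varies on the same scale. Diffusion averages both.

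This paper makes three contributions. First, we replace $k\eta$ by $k\eta^2+k^2/N^2$ under verifiable smoothness conditions. The estimate includes the full system $k=N$, allows forces of linear growth, and needs no smallness condition. Second, we prove a matching lower bound for every choice of shifts. The only remaining gap is a logarithm when $d=2$ and $k>N/\log N$. Third, we remove the logarithms from (1.2) under weaker assumptions than those of [2], and show that the squared rate needs more than Lipschitz continuity of $\Xi$.

## 2. Literature Overview

Particle approximations of local density dependence go back to Oelschläger [16] and Jourdain and Méléard [11]. Quantitative results for mollified systems include those of Hao, Röckner and Zhang [9], Song, Hao and Ye [18], and Chen, Holzinger and Huo [7].

The closest work is [2], from which we take the model and the estimator. Its sequel [3] approximates a radial equilibrium with a different estimator, built from annular counts. Under a smallness condition, it obtains the entropy bound $kN^{-2s/(2s+1)}$ uniformly in time from a stationary start, where $s$ is the smoothness of the radial profile. Our results concern finite horizons and need no symmetry. For $d\le2$, our exponent $4/(d+2)$ exceeds $2s/(2s+1)$ for every $s$.

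Lacker [14] discovered that marginal entropies of mean field systems have order $k^2/N^2$. Arnese and Lacker [1] extended this to smooth nonlinear functionals of the measure. Their regularity hypotheses do not hold uniformly for shrinking histograms.

| Work | Mechanism | Entropy of $k$ particles |
|---|---|---|
| [14], [1] | BBGKY hierarchy, fixed interaction | $k^2/N^2$ |
| [2] | Exponential occupancy bound | $kN^{-2/(d+2)}$, up to logarithms |
| [3] | Radial estimator, log-Sobolev inequality | $kN^{-2s/(2s+1)}$ at equilibrium |
| This paper | Likelihood of one particle given the others | $kN^{-4/(d+2)}+k^2/N^2$ (a logarithm in the last term if $d=2$) |

Several of our tools have earlier sources. Decoupling a few particles by a Girsanov transform is the method of Jabir, Talay and Tomašević [10]. Entropy increments are central in [14] and in Wang and Zhao [19]. Lemma A.3 uses a leave-one-out identity of Stein–Chen type [8, 6]. Lemma B.2 adapts the mutual information bounds of Russo and Zou [17], Xu and Raginsky [20], and Bu, Zou and Veeravalli [5].

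## 3. Model, Estimator, and Analytic Assumptions

Let $N\ge2$ and $0<h\le1$, and put
$$n=N-1,\qquad \varepsilon=\frac1{nh^d},\qquad \eta=h^2+\varepsilon,\qquad F=-\nabla\Phi,\qquad \bar b_t=\Xi(p_t)F.$$
We write $\langle x\rangle=(1+|x|^2)^{1/2}$. The symbol $(f,g)$ denotes the $L^2(dx)$ product or the pairing of a measure with a function.

Fix $L$ arbitrary translates of the partition of $\mathbb R^d$ into half-open cubes of side $h$. Let $B_\ell(x)$ be the cube of the $\ell$th partition containing $x$. For a measure or density $\nu$, set
$$\Pi_\ell\nu(x)=\frac{\nu(B_\ell(x))}{h^d},\qquad \Pi=\frac1L\sum_\ell\Pi_\ell,\qquad \mathsf R\nu=\frac1L\sum_\ell(\Pi_\ell\nu\wedge R).$$
The particle system of [2] starts from $p_0^{\otimes N}$ and solves
$$dX^i_t=\Xi\big(\mathsf R\mu_t^{-i}(X^i_t)\big)F(X^i_t)\,dt+\sqrt2\,dW^i_t,\qquad \mu^{-i}_t=\frac1n\sum_{j\ne i}\delta_{X^j_t}.\tag{3.1}$$

**Assumption 3.1.** $\Xi$ is bounded and Lipschitz, $\Phi\in C^1$, and $|F(x)|\le C_\Phi\langle x\rangle$.

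**Assumption 3.2.** Equation (1.1) has a weak solution on $[0,T]$ with $p_t(x)\le C_0e^{-c_0|x|^2}$ for some $c_0>0$, and $R>C_0$.

These follow from the assumptions of [2], and omit the gradient bound imposed there. The squared rate uses one more condition, which is checked in Section 5.

**Assumption 3.3.** $\Xi'$ is Lipschitz on $[0,R]$, $F$ is Lipschitz, and $p_t\in W^{2,\infty}$ with $|\nabla p_t|+|\nabla^2p_t|\le C_1p_t^{2/3}$ for $0<t\le T$.

Constants $c,C>0$ may depend on $T,d,R$ and the data in the assumptions. They never depend on $N,k,h,L$ or the shifts.

Let $H_k(t)=\operatorname{Ent}(P^{N,k}_t\mid p_t^{\otimes k})$ and $H_0=0$. The chain rule and exchangeability give
$$H_{j+1}(t)-H_j(t)=\mathbb E\operatorname{Ent}\big(\mathcal L(X^N_t\mid X^1_t,\dots,X^j_t)\mid p_t\big).\tag{3.2}$$
By convexity these increments are nondecreasing in $j$. Hence
$$kH_1\le H_k\le\tfrac kNH_N\le k(H_N-H_{N-1}).\tag{3.3}$$
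The same holds for any exchangeable law and i.i.d. reference, in particular on path space.

## 4. Main Propagation-of-Chaos Theorem

Let $\mathbb P$ be the path law of (3.1), $\mathbb P^k$ its $k$-particle marginal, and $\mathbb Q$ the path law of (1.1). We single out the last particle, $Y=X^N$, and call the other $n$ particles the bath. Let $(\mathcal X_t)$ be the filtration of the bath, and put
$$\widetilde{\mathbb P}=\mathbb P^n\otimes\mathbb Q.$$
Under $\widetilde{\mathbb P}$ the bath keeps its law, while $Y$ is an independent copy of the limit diffusion.

Define $\mu_t=\mu_t^{-N}$, $r_t=\mathsf R\mu_t$ and $\mu_t^{(i)}=\mu_t-\frac1n\delta_{X^i_t}$. The drift error of $Y$, and the effect on particle $i$ of a particle placed at $y$, are
$$\beta_t=\big(\Xi(r_t)-\Xi(p_t)\big)F,\qquad
\gamma^i_t(y)=\Big\{\Xi\big(\mathsf R(\mu^{(i)}_t+\tfrac1n\delta_y)\big)-\Xi\big(\mathsf R\mu^{(i)}_t\big)\Big\}(X^i_t)\,F(X^i_t).$$
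Finally, let $\bar\gamma^i_t=\mathbb E[\gamma^i_t(Y_t)\mid\mathcal X_t]$.

**Lemma 4.1.** *Under Assumptions 3.1 and 3.2, the density of $\mathbb P$ with respect to $\widetilde{\mathbb P}$ up to time $t$ is $Z_t=\exp(M_t-\frac12\langle M\rangle_t)$, where*
$$M_t=\frac1{\sqrt2}\int_0^t\beta_u(Y_u)\cdot d\widetilde W^N_u+\frac1{\sqrt2}\sum_{i\le n}\int_0^t\big(\gamma^i_u(Y_u)-\bar\gamma^i_u\big)\cdot d\widetilde W^i_u.\tag{4.1}$$
*The $\widetilde W^i$ are independent $\widetilde{\mathbb P}$-Brownian motions. The first $n$ are adapted to the bath, and the last drives $Y$. If $\varepsilon\le1$, then*
$$|\gamma^i_t(y)|\le\frac Cn\langle y\rangle\,\Pi\delta_{X^i_t}(y),\qquad
\sum_i|\gamma^i_t(y)|^2\le C\varepsilon\langle y\rangle^2,\qquad
\sum_i|(\gamma^i_t,g)|^2\le\frac Cn\|\langle\cdot\rangle g\|_2^2.\tag{4.2}$$

*Proof.* For a Borel drift of linear growth, the Girsanov exponential is a martingale [12, Corollary 3.5.16]. Thus $\mathbb P$ and $\mathbb Q$ are determined by their drifts and are equivalent to the driftless laws; see also [2, Lemma 4.1].

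Let $b^i_t$ be the drift in (3.1). By the innovation theorem [15, Chapter 7], the bath has drift $\mathbb E[b^i_t\mid\mathcal X_t]$ in its own filtration, and the density of $\mathbb P^n$ is the Girsanov exponential of that drift. Since $b^i_t-\gamma^i_t(Y_t)$ is $\mathcal X_t$-measurable,
$$b^i_t-\mathbb E[b^i_t\mid\mathcal X_t]=\gamma^i_t(Y_t)-\bar\gamma^i_t.$$
Dividing the densities gives (4.1).

An added particle has no effect in a cell that is already clipped. Hence
$$|\gamma^i_t(y)|\le C\langle y\rangle\frac\varepsilon L\sum_\ell\mathbf 1\{X^i_t\in B_\ell(y),\ \Pi_\ell\mu_t(y)<R+\varepsilon\}.$$
For given $y$ and $\ell$, at most $(R+1)/\varepsilon$ indices $i$ contribute. The bounds (4.2) follow from Jensen's inequality in $\ell$ and, for the last one, Cauchy–Schwarz on each cell. ∎

**Theorem 4.2.** *Let Assumptions 3.1–3.3 hold. Put $\lambda_h=1+|\log h|$ if $d=2$, and $\lambda_h=1$ otherwise. For all $N\ge2$, $0<h\le1$, $1\le k\le N$ and $t\le T$,*
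$$\operatorname{Ent}(P^{N,k}_t\mid p_t^{\otimes k})\le C\Big[k\Big(h^4+\frac1{(Nh^d)^2}\Big)+\lambda_h\frac{k^2}{N^2}\Big].\tag{4.3}$$

Since $\eta^2\ge4h^{2-d}/n$, the last term can be dropped if $d\ge3$. It can also be dropped if $d=2$ and $k\le N/\log N$.

**Theorem 4.3.** *Under Assumptions 3.1 and 3.2 alone,*
$$\operatorname{Ent}(\mathbb P^k\mid\mathbb Q^{\otimes k})\le Ck\eta,\qquad \int_0^T\mathbb E|\beta_t(Y_t)|^2\,dt\le C\eta.$$

**Corollary 4.4.** *In Theorem 4.2, take $h\asymp N^{-1/(d+2)}$. Then*
$$\sup_{t\le T}\|P^{N,k}_t-p_t^{\otimes k}\|_{\mathrm{TV}}\le C\Big(\sqrt k\,N^{-2/(d+2)}+\sqrt{\lambda_h}\,\frac kN\Big).$$
*The entropy of $k_N$ particles tends to zero if $k_N=o(N)$ for $d=1$, if $k_N=o(N/\sqrt{\log N})$ for $d=2$, and if $k_N=o(N^{4/(d+2)})$ for $d\ge3$.*

**Proof Strategy.** By (3.2), it suffices to study the conditional law of one particle. Given the bath, its density relative to $p_t$ is a conditional expectation of $Z_t$. The martingale $M_t$ has size $\sqrt\eta$, and $Z_t-1-M_t$ has size $\eta$. Conditioning $M_t$ on the single position $Y_t$ applies a heat semigroup to the drift errors. This reduces the bias from $h$ to $h^2$, damps the sampling noise, and gives the case $k=N$. An information inequality then shows that $j$ particles see only a fraction $j/N$ of the remaining noise.

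The smoothing is measured by the norms
$$[g]_\tau^2=(g,K_\tau g),\qquad K_\tau=e^{\tau\Delta}+(1-\Delta)^{-1}=e^{\tau\Delta}+\int_0^\infty e^{-\sigma}e^{\sigma\Delta}\,d\sigma.$$
The gain in the bias is the following lemma, proved in Appendix B.

**Lemma 4.5.** *Under Assumptions 3.1–3.3, let $\zeta_u=\Xi'(p_u)F/\langle\cdot\rangle$ and $\mathfrak b(\tau)=\sup_{0<u\le T}[\zeta_u(\Pi p_u-p_u)]^2_\tau$. Then $\int_0^T\mathfrak b(\tau)\,d\tau\le Ch^4$.*

## 5. Verification for Ornstein–Uhlenbeck Models

For smooth coefficients, Assumption 3.3 only has to be checked at time zero.

**Proposition 5.1.** *Let Assumptions 3.1 and 3.2 hold. Suppose that $\Xi$ is smooth on $[0,R]$, that $\nabla^2\Phi$ and $p_0$ belong to $C_b^\infty$, and that $|\nabla p_0|+|\nabla^2p_0|\le Cp_0^{2/3}$. Then Assumption 3.3 holds.*

The condition on $p_0$ holds for Gaussian densities and their finite mixtures.

Now let $\Phi(x)=1+|x|^2$, and let $\Xi$ be $C^1$ and Lipschitz with $0<\Xi_-\le\Xi\le\Xi_+$. By [4, Theorem 1], equation (1.1) has a solution with a Gaussian envelope if $\Xi_+\le2\Xi_-$ and $p_0\le Ce^{-b_0|x|^2}$ with $b_0>\Xi_-/2$. Theorem 4.3 then applies for $R>C_0$. So does Theorem 4.2 when $\Xi$ and $p_0$ are as in Proposition 5.1.

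The stationary case needs no bound on $\Xi_+/\Xi_-$. As in [3, 4], let $\pi(x)=Q(|x|^2)$, where $Q'=-Q\,\Xi(Q)$ and $Q(0)$ normalises the mass. Then
$$\nabla\pi=\pi\,\Xi(\pi)F,\qquad \pi\le\pi(0)e^{-\Xi_-|x|^2},\qquad |\nabla\pi|+|\nabla^2\pi|\le C\langle x\rangle^2\pi.$$
Thus $p_t\equiv\pi$ satisfies all three assumptions whenever $R>\pi(0)$ and $\Xi'$ is Lipschitz on $[0,R]$.

## 6. Lower Bounds and Particle Cost

**Theorem 6.1.** *Consider the stationary model of Section 5, with $R>\pi(0)$. Suppose that $\Xi\in C^2$ and that $\Xi'$ and $\Xi''$ have no zeros on $[0,R]$; an example is $\Xi(r)=1+e^{-r}$. There are $c,\eta_0>0$ such that, for $\eta\le\eta_0$, all $k\le N$ and all choices of shifts,*
$$\sup_{t\le T}\|P^{N,1}_t-\pi\|_{\mathrm{TV}}\ge c\eta,\qquad \sup_{t\le T}H_k(t)\ge c\Big(k\eta^2+\frac{k^2}{N^2}\Big).$$

Since $\eta\ge cN^{-2/(d+2)}$, no choice of shifts and of bandwidths with $\eta\to0$ improves the one-particle rate of Corollary 4.4. In this regime, total variation accuracy $\epsilon$ requires $N\asymp\epsilon^{-(d+2)/2}$ particles. Up to logarithms, this is the square root of the number given by (1.2).

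The next result shows that the extra regularity of $\Xi$ cannot be dropped.

**Proposition 6.2.** *There is a model satisfying Assumptions 3.1–3.3, except that $\Xi$ is only Lipschitz, for which*
$$\sup_{t\le T}H_k(t)\ge\frac{ck\eta}{|\log\eta|^2}$$
*whenever $h^2\le\varepsilon$ and $\eta$ is sufficiently small.*

## 7. Conclusion

For smooth models, the time marginals of the histogram system converge at the square of the rate suggested by the drift error. The order $k\eta^2+k^2/N^2$ is optimal for all $k\le N$ when $d\ne2$, and for $k\le N/\log N$ when $d=2$. We have not decided whether the factor $\lambda_h$ is needed in the remaining planar range. Uniformity in time and the error of time discretisation are not treated here.

## Appendix A. Occupancy Moments under the Interacting Law

Throughout this appendix, Assumptions 3.1 and 3.2 hold and $\varepsilon\le1/2$. For $q\in\{2,4\}$, let
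$$\Psi(z)=(1+|z|)\log(1+|z|)-|z|,\qquad J_q(z)=\min\{|z|^q,|z|\}.$$
Each of these functions is comparable to an even convex function and grows by a bounded factor when $z$ is doubled. So Jensen's inequality and subadditivity hold for them up to constants. We have $J_4\le J_2\le4\Psi\le2z^2$, and $z\log z-z+1\le4\Psi(z-1)$ for $z\ge0$. Separating the cases $|a|\le1$ and $|a|>1$ gives
$$|a||b|^{q-1}\le\vartheta|b|^q+C_{\vartheta,K}J_q(a)\qquad(|b|\le K,\ \vartheta>0).\tag{A.1}$$

Let $e_t=r_t-p_t$ be the estimation error, and let $\chi_t=\Pi\mu_t-r_t\ge0$ be the part removed by clipping. Put
$$\mathcal O_q(t)=\max_\ell\mathbb E\int J_q\big(\Pi_\ell(\mu_t-p_t)\big)\le2.$$
The gap $R-C_0>0$ and Poincaré's inequality on cubes give
$$\mathbb E\int\chi_t\le\max_\ell\mathbb E\,\mu_t\{\Pi_\ell\mu_t>R\}\le C\mathcal O_4(t),\qquad
\mathbb E\|e_t\|_q^q\le C\mathcal O_q(t)+Ch^q\|\nabla p_t\|_q^q.\tag{A.2}$$

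Let $\rho_t$ be the conditional density of $Y_t$ given $\mathcal X_t$ under $\mathbb P$. The bath has the same law under both measures, so Bayes' formula reads
$$\rho_t(y)=p_t(y)\,\widetilde{\mathbb E}[Z_t\mid\mathcal X_t,Y_t=y].$$
As $p_t\le C_0$, Jensen's inequality gives
$$\mathbb E\int J_q(\rho_t-p_t)\le C\,\widetilde{\mathbb E}J_q(Z_t-1).\tag{A.3}$$

**Theorem A.1.** *For $t\le T$ we have $\widetilde{\mathbb E}\Psi(Z_t-1)\le C\eta$. If $\nabla p_t$ is bounded in $L^2\cap L^4$ uniformly in $t$, as it is under Assumption 3.3, then also $\widetilde{\mathbb E}\Psi(Z_t-1)\le Ct\eta$, $\mathbb E\|e_t\|_2^2\le C\eta$, and*
$$\widetilde{\mathbb E}\Psi(Z_t-1-M_t)+\mathcal O_4(t)+\mathbb E\int\big(e_t^4+\chi_t+J_4(\rho_t-p_t)\big)\le C\eta^2.\tag{A.4}$$

The proof combines two lemmas. The first bounds the likelihood by the histogram error, and the second goes in the opposite direction.

**Lemma A.2.** *For $t\le T$,*
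$$\widetilde{\mathbb E}\Psi(Z_t-1)\le C\int_0^t\big(\varepsilon+\mathbb E\|e_u\|_2^2\big)du,\qquad
\widetilde{\mathbb E}\big[M_t^4+\Psi(Z_t-1-M_t)\big]\le C\int_0^t\big(\varepsilon^2+\mathbb E\|e_u\|_4^4\big)du.$$

*Proof.* Let $A_t=d\langle M\rangle_t/dt$. By (4.2),
$$A_t\le C\langle Y_t\rangle^2\big(e_t(Y_t)^2+\varepsilon\big)+C\varepsilon\,\mathbb E[\langle Y_t\rangle^2\mid\mathcal X_t].$$
Under $\widetilde{\mathbb P}$, the variable $Y_t$ has density $p_t$ and is independent of the bounded field $e_t$. Under $\mathbb P$, linear growth of the drift gives $|Y_t|\le C(1+|Y_0|+\sup_u|W^N_u|)$, so $Y_t$ has uniform Gaussian tails.

The function $G(a)=a^{q/2}e^{ca}$ is convex and satisfies $G(a+b)\le G(2a)+G(2b)$. Use the Gaussian envelope for the first term in the bound on $A_t$, and conditional Jensen for the second. For small $c$ this gives
$$\widetilde{\mathbb E}\big[A_t^{q/2}e^{cA_t}\big]\le C\big(\varepsilon^{q/2}+\mathbb E\|e_t\|_q^q\big).\tag{A.5}$$

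For $z\in\mathbb R$ and $a\ge0$, we also have
$$\frac{z^2a}{1+|z|}\le C\big(\Psi(z)+a^{q/2}e^{ca}\big).\tag{A.6}$$
Indeed, if $|z|\le1$, the left side is at most $\min\{a,z^4+a^2\}$. If $|z|>1$ and $e^{ca}\le1+|z|$, it is at most $c^{-1}|z|\log(1+|z|)\le C\Psi(z)$. In the remaining case it is at most $ae^{ca}$, and $a\ge c^{-1}\log2$.

Now $\Psi''(z)=1/(1+|z|)$, and $V=Z-1-M$ satisfies $dV=(V+M)\,dM$. By Itô's formula, the drifts of $\Psi(Z-1)$ and $\Psi(V)$ are at most
$$A+\frac{(Z-1)^2A}{1+|Z-1|}\qquad\text{and}\qquad M^4+A^2+\frac{V^2A}{1+|V|},$$
respectively. The Burkholder–Davis–Gundy inequality gives $\widetilde{\mathbb E}\sup_{u\le t}M_u^4\le C\int_0^t\widetilde{\mathbb E}A_u^2\,du$. Localise, apply (A.6), (A.5) and Gronwall's inequality, and remove the localisation by Fatou's lemma. ∎

**Lemma A.3.** *For $q\in\{2,4\}$, we have $\mathcal O_q(t)\le C\varepsilon^{q/2}+C\,\mathbb E\int J_q(\rho_t-p_t)$.*

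*Proof.* Let $\rho^i$ be the conditional density of $X^i_t$ given the other $N-1$ paths up to time $t$. It has the same law as $\rho_t$. Fix a cell $B$, and let $\bar p$ and $\bar\rho^i$ be the averages of $p_t$ and $\rho^i$ over $B$. Put
$$S=\varepsilon\sum_{i\le n}\mathbf 1_B(X^i_t)-\bar p,\qquad S^i=S+\varepsilon\mathbf 1_{B^c}(X^i_t).$$
Then $S^i$ does not depend on $X^i$, and it equals $S$ when $X^i_t\in B$.

Let $f(z)$ be $z^{q-1}$ truncated to $[-1,1]$, so that $zf(z)=J_q(z)$. Conditioning on the other particles gives
$$\mathbb EJ_q(S)=\frac1n\sum_{i\le n}\mathbb E\Big[(\bar\rho^i-\bar p)f(S^i)+\bar p\big(f(S^i)-f(S)\big)\Big].$$
With $\sigma=|S|\wedge1$, we have $\sigma^q\le J_q(S)$ and
$$|f(S^i)|\le C(\sigma^{q-1}+\varepsilon^{q-1}),\qquad |f(S^i)-f(S)|\le C\varepsilon(\sigma^{q-2}+\varepsilon^{q-2}).$$
Apply (A.1), and for $q=4$ also $\bar p\varepsilon\sigma^2\le\vartheta\sigma^4+C_\vartheta\varepsilon^2\bar p$. Absorbing the terms in $\sigma^q$ yields
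$$\mathbb EJ_q(S)\le C\,\mathbb EJ_q(\bar\rho^1-\bar p)+C\varepsilon^{q/2}(\mathbb E\bar\rho^1+\bar p).$$
Multiply by $h^d$, sum over the cells of one grid, and use Jensen's inequality. ∎

*Proof of Theorem A.1.* The density solves $\partial_tp=\Delta p-\nabla\cdot(\bar bp)$, with $p_0\in L^2$ and $\bar bp$ bounded in $L^2$. The energy estimate for the heat equation gives $\int_0^T\|\nabla p_t\|_2^2\,dt\le C$.

We have $J_2(Z-1)\le4\Psi(Z-1)$ and $J_4(Z-1)\le C(M^4+\Psi(Z-1-M))$. The two lemmas, (A.2) and (A.3) therefore give
$$\mathcal O_q(t)\le C\varepsilon^{q/2}+Ch^q\int_0^t\|\nabla p_u\|_q^q\,du+C\int_0^t\mathcal O_q(u)\,du.$$
Hence $\mathcal O_2\le C\eta$, and $\mathcal O_4\le C\eta^2$ under the additional hypothesis. Substituting into (A.2), Lemma A.2 and (A.3) proves all the claims. ∎

The lower bounds need a converse estimate. For a Borel set $O$, let $O_h$ be the set of points whose closed $\sqrt d\,h$-neighbourhood lies in $O$.

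**Lemma A.4.** *The field $\widehat S_t=r_t-\Pi p_t$ satisfies*
$$\mathbb E\int_O\widehat S_t^{\,2}\ge c\,\varepsilon\,\mathbb P(Y_t\in O_h)-C\Big(\frac1n+\mathcal O_4(t)+\mathbb E\int J_2(\rho_t-p_t)\Big).$$

*Proof.* We omit $t$. Put $v^i=r-\mathsf R\mu^{(i)}$. Then $0\le v^i\le\frac1n\Pi\delta_{X^i}$, and $\widehat S-v^i$ does not depend on $X^i$. Since $\widehat S+\chi=\Pi(\mu-p)$,
$$\mathbb E\int_O(\widehat S+\chi)\widehat S=\frac1n\sum_i\mathbb E\int_O\Big[\Pi(\rho^i-p)\,(\widehat S-v^i)-v^i\,\Pi p+v^i\,\Pi\delta_{X^i}\Big].$$
The left side is at most $\mathbb E\int_O\widehat S^2+C\mathcal O_4$. By (A.1), the first two terms on the right contribute at least
$$-\mathbb E\int_O\widehat S^2-\frac Cn-C\,\mathbb E\int J_2(\rho-p).$$
For the third term, note that
$$\tfrac1n\Pi\delta_{X^i}-v^i\le\frac\varepsilon L\sum_\ell\mathbf 1\{\Pi_\ell\mu(X^i)>R\}.$$
By (A.2), replacing $v^i$ by $\frac1n\Pi\delta_{X^i}$ therefore costs at most $C\mathcal O_4$. Finally, $\Pi\delta_y$ is a probability density supported in the cube of side $2h$ centred at $y$. Hence $\frac1n\int_O(\Pi\delta_y)^2\ge2^{-d}\varepsilon$ for $y\in O_h$. ∎

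## Appendix B. Proofs of Main Text Results

Girsanov's formula and the moment bounds give
$$\operatorname{Ent}(\mathbb P\mid\mathbb Q^{\otimes N})=\frac N4\int_0^T\mathbb E|\beta_t(Y_t)|^2\,dt\le CN.\tag{B.1}$$
Together with (3.3), this proves Theorems 4.2 and 4.3 when $\varepsilon>1/2$. From now on $\varepsilon\le1/2$, so $n\ge2$.

*Proof of Theorem 4.3.* On path space, the last entropy increment is
$$\operatorname{Ent}(\mathbb P\mid\widetilde{\mathbb P})\le4\widetilde{\mathbb E}\Psi(Z_T-1)\le C\eta.$$
Apply (3.3) and (B.1). ∎

*Proof of Lemma 4.5.* By convexity it suffices to treat one grid. Let $x^*$ be the centre of the cell containing $x$, and let $g=\zeta_u(\Pi_\ell p_u-p_u)$. The field $\zeta_u$ is bounded and Lipschitz, so $k_j=\zeta_u\partial_jp_u$ is bounded in $H^1$. Taylor's formula and the Gaussian decay of $\nabla^2p_u$ give
$$g=-\sum_jk_j\,(x_j-x_j^*)+g_0,\qquad \|g_0\|_2\le Ch^2,\qquad\|g\|_2\le Ch.$$
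The sawtooth $x_j-x^*_j$ is periodic with mean zero. It therefore equals $\partial_j^2\sigma_j$ for a periodic $\sigma_j$ with $|\sigma_j|\le h^3$ and $|\partial_j\sigma_j|\le h^2$. The identity
$$k_j\partial_j^2\sigma_j=\partial_j^2(k_j\sigma_j)-\partial_j(\sigma_j\partial_jk_j)-\partial_jk_j\,\partial_j\sigma_j$$
then gives
$$\|e^{\tau\Delta/2}g\|_2\le C\min\{h,\ h^2+h^3/\tau\}.$$
The square of the right side has integral $O(h^4)$, both over $[0,T]$ and against $e^{-\tau}d\tau$. ∎

We need two more lemmas for Theorem 4.2. Put $\theta_u=\langle\cdot\rangle p_u$.

**Lemma B.1.** *Let Assumptions 3.1–3.3 hold, and let $0<s\le T$. Let $\phi$ be a constant plus a function in $C_c^\infty$, with $\int\phi^2p_s\le1$. Put $\phi_u(y)=\mathbb E_{\mathbb Q}[\phi(Y_s)\mid Y_u=y]$ for $0<u\le T$. Then, for square-integrable functions $g$ and vector fields $g_u$,*
$$|(\theta_u\phi_u,g)|\le C[g]_{|s-u|},\qquad\Big|\int_0^s(\theta_u\nabla\phi_u,g_u)\,du\Big|^2\le C\int_0^s[g_u]^2_{s-u}\,du.$$

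*Proof.* The drift $\bar b_u$ is uniformly Lipschitz, $p_u>0$ for $u>0$ by Harnack's inequality, and $\phi_u$ is bounded. For $u<s$, the function $\phi_u$ solves Kolmogorov's backward equation. For $u>s$, the product $p_u\phi_u$ solves the same linear Fokker–Planck equation as $p_u$. Thus
$$-\partial_u\phi_u=\Delta\phi_u+\bar b_u\cdot\nabla\phi_u\quad(u<s),\qquad
\partial_u\phi_u=\Delta\phi_u+(2\nabla\log p_u-\bar b_u)\cdot\nabla\phi_u\quad(u>s).$$
Moreover,
$$\sup_u\int\phi_u^2p_u\le1,\qquad\int_0^T\!\!\int|\nabla\phi_u|^2p_u\,dx\,du\le1.\tag{B.2}$$
For $u<s$ this follows from Itô's isometry. For $u>s$ it follows by testing
$$\partial_u(p\phi^2)=\Delta(p\phi^2)-\nabla\cdot(\bar bp\phi^2)-2p|\nabla\phi|^2$$
against cutoffs increasing to one.

By Assumptions 3.2 and 3.3 and the equation for $p$, each of $\theta$, $\nabla\theta$, $\nabla^2\theta$, $\partial_u\theta$, $\theta\bar b$ and $\theta\nabla\log p$ is $O(\sqrt p)$. On each side of $s$, the function $\psi_u=\theta_u\phi_u$ therefore solves the heat equation in the variable $|s-u|$, with a source bounded by $C\sqrt{p_u}\,(|\phi_u|+|\nabla\phi_u|)$. By (B.2), this source is bounded in $L^2(du\,dx)$. Duhamel's formula and the $L^2$ estimates for the heat equation give
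$$\psi_u=e^{|s-u|\Delta}\psi_s+z_u,\qquad\|\psi_s\|_2^2+\sup_u\|z_u\|_{H^1}^2+\int_0^T\|z_u\|_{H^2}^2\,du\le C.$$
Since $[g]_\tau^2=\|e^{\tau\Delta/2}g\|_2^2+\|g\|_{H^{-1}}^2$, the first claim follows.

For the second, write
$$\theta_u\nabla\phi_u=\nabla e^{(s-u)\Delta}\psi_s+(\nabla z_u-\phi_u\nabla\theta_u).$$
The bracket is bounded in $L^2(du;H^1)$. For the other term, move $e^{(s-u)\Delta/2}$ onto $g_u$, apply Cauchy–Schwarz, and use $\int_0^\infty\|\nabla e^{\tau\Delta/2}\psi_s\|_2^2\,d\tau=\|\psi_s\|_2^2$. ∎

**Lemma B.2.** *Let $V$ be a centred, square-integrable random element of a separable Hilbert space, with $\mathbb Ee^{(V,\phi)}\le e^{\sigma^2\|\phi\|^2/2}$ for all $\phi$. Suppose that the law of $(V,\xi_1,\dots,\xi_n)$ is invariant under permutations of the $\xi_i$. Let $H=\operatorname{Ent}(\mathcal L(\xi)\mid\nu^{\otimes n})$ for some probability measure $\nu$. Then, for $0\le j\le n$,*
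$$\mathbb E\big\|\mathbb E[V\mid\xi_1,\dots,\xi_j]\big\|^2\le\frac jn\big(2\,\mathbb E\|V\|^2+4\sigma^2H\big).$$

*Proof.* By projection we may assume that the dimension is finite. Let $U=V+\sigma G$, where $G$ is an independent standard Gaussian vector. Mutual information satisfies
$$I(U;\xi)\le I(U;V)\le\frac{\mathbb E\|V\|^2}{2\sigma^2}.$$
Given $U$, the vector $\xi$ is exchangeable. So (3.3) gives
$$I(U;\xi_1,\dots,\xi_j)\le\mathbb E\operatorname{Ent}\big(\mathcal L(\xi_1,\dots,\xi_j\mid U)\mid\nu^{\otimes j}\big)\le\frac jn\big(H+I(U;\xi)\big).$$
Since $\mathbb Ee^{(U,\phi)}\le e^{\sigma^2\|\phi\|^2}$, the Donsker–Varadhan inequality shows that any law with mean $m$ has entropy at least $\|m\|^2/(4\sigma^2)$ relative to $\mathcal L(U)$. Apply this to $\mathcal L(U\mid\xi_1,\dots,\xi_j)$ and take expectations. ∎

*Proof of Theorem 4.2 and Corollary 4.4.* Put
$$\kappa(\tau)=\sup_y[\Pi\delta_y]_\tau^2,\qquad\Lambda=\int_0^1(\tau+h^2)^{-d/2}\,d\tau.$$
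Since $(\Pi\delta_y,e^{\tau\Delta}\Pi\delta_y)\le C\min\{h^{-d},\tau^{-d/2}\}$, we have $\int_0^T\kappa\le C\Lambda$.

The operator $K_\tau$ has a nonnegative kernel of mass $2$. Hence $|g|\le\Pi\delta_y$ implies $[g]^2_\tau\le\kappa(\tau)$. Also, if $f,g\in L^2$ and $\|f\|_\infty\le C$, then
$$[f]_\tau^2\le C[g]_\tau^2+C\int J_2(f-g).\tag{B.3}$$
To see this, write $[f]^2_\tau\le[f]_\tau[g]_\tau+(K_\tau f,f-g)$. Then apply (A.1), using that $K_\tau f$ is bounded and $\|K_\tau f\|_2^2\le2[f]_\tau^2$.

**Step 1: expansion of the conditional density.** Fix $0<s\le t\le T$. For a $\sigma$-field $\mathcal G\subset\mathcal X_t$, let $\rho^{\mathcal G}_s$ be the conditional density of $Y_s$ given $\mathcal G$, and put
$$D^{\mathcal G}(s)=\mathbb E\int\Psi\big(\rho_s^{\mathcal G}/p_s-1\big)\,p_s\le\widetilde{\mathbb E}\Psi(Z_t-1)\le C.$$
Up to constants, $D^{\mathcal G}(s)$ dominates both $\mathbb E\operatorname{Ent}(\rho_s^{\mathcal G}\mid p_s)$ and $\mathbb E\int J_2(\rho^{\mathcal G}_s-p_s)$.

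Split $Z_t-1$ into the two terms of (4.1) and $Z_t-1-M_t$. Apply $\widetilde{\mathbb E}[\,\cdot\mid\mathcal X_t,Y_s=y]-\widetilde{\mathbb E}[\,\cdot\mid\mathcal X_t]$ to each part. This gives
$$\rho_s^{\mathcal X_t}/p_s-1=a_s+m_s+w_s,$$
where each term has mean zero under $p_s$. By (A.4) and Jensen's inequality, $\mathbb E\int\Psi(w_s)p_s\le C\eta^2$.

Put $f_u=\beta_u/\langle\cdot\rangle$, which is bounded in $L^2\cap L^\infty$. Let $\phi$ be as in Lemma B.1, with $\int\phi p_s=0$. Under $\widetilde{\mathbb P}$, the path $Y$ is independent of the bath, and
$$\phi(Y_s)=\phi_0(Y_0)+\sqrt2\int_0^s\nabla\phi_u(Y_u)\cdot d\widetilde W^N_u.$$
Itô's isometry and the stochastic Fubini theorem therefore give
$$\int a_s\phi\,p_s=\int_0^s(\theta_u\nabla\phi_u,f_u)\,du,\qquad
\int m_s\phi\,p_s=\frac1{\sqrt2}\sum_{i\le n}\int_0^t(p_u\phi_u,\gamma^i_u)\cdot d\widetilde W^i_u.$$
The terms $\bar\gamma^i$ disappear because $\phi$ is centred.

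Let $\|\cdot\|$ denote the norm of $L^2(p_s)$. Itô's isometry in this space, Lemma B.1 and the first bound in (4.2) give the first estimate below. By the last bound in (4.2), the martingale representing $\int m_s\phi\,p_s$ has bracket at most $C\|\phi\|^2/n$, which gives the second:
$$\mathbb E\|m_s\|^2\le\frac{C\Lambda}n,\qquad\mathbb E\exp\Big(\int m_s\phi\,p_s\Big)\le e^{C\|\phi\|^2/n}.\tag{B.4}$$
The second estimate holds for all $\phi\in L^2(p_s)$, by linearity and density.

Now condition the expansion on $\mathcal G$, and apply Lemma B.1 to the fields $\mathbb E[f_u\mid\mathcal G]$. We obtain
$$D^{\mathcal G}(s)\le C\Big(\eta^2+\mathbb E\big\|\mathbb E[m_s\mid\mathcal G]\big\|^2+\int_0^s\mathbb E\big[\mathbb E[f_u\mid\mathcal G]\big]^2_{s-u}\,du\Big).\tag{B.5}$$

**Step 2: the smoothed drift error.** Since $\Xi'$ is Lipschitz,
$$f_u=\zeta_u\Pi(\mu_u-p_u)+\zeta_u(\Pi p_u-p_u)+\mathcal R_u,\qquad|\mathcal R_u|\le C(e_u^2+\chi_u).\tag{B.6}$$
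By (A.4), $\mathbb E\int J_2(\mathcal R_u)\le C\eta^2$.

For exchangeable Hilbert-valued variables $v_i$ and real numbers $c_i$ with $\sum c_i=0$, expanding the square gives $\mathbb E|\sum c_iv_i|^2\le2\,\mathbb E|v_1|^2\sum c_i^2$. Consequently, if $\mu'$ is the empirical measure of a fixed set of $n'$ bath particles,
$$\mathbb E\big[\zeta_u\Pi(\mu_u-\mu'_u)\big]_\tau^2\le C\Big(\frac1{n'}-\frac1n\Big)\kappa(\tau).\tag{B.7}$$

Let $0\le j\le n/2$ and $\mathcal G=\sigma(X^1_t,\dots,X^j_t)$. Take for $\mu'$ the empirical measure of particles $j+1,\dots,n$. By exchangeability, $\mathbb E[\mu'_u\mid\mathcal G]=\rho^{\mathcal G}_u$ for $u\le t$. Condition (B.6) on $\mathcal G$, and apply (B.3) with
$$g=\mathbb E[\zeta_u\Pi(\mu_u-\mu_u')\mid\mathcal G]+\zeta_u(\Pi p_u-p_u).$$
The remainder is $\zeta_u\Pi(\rho_u^{\mathcal G}-p_u)+\mathbb E[\mathcal R_u\mid\mathcal G]$. Hence
$$\mathbb E\big[\mathbb E[f_u\mid\mathcal G]\big]^2_\tau\le C\Big(\frac j{n^2}\kappa(\tau)+\mathfrak b(\tau)+\eta^2+D^{\mathcal G}(u)\Big).\tag{B.8}$$

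To bound $f_u$ itself, take $t=u$ and $j=\lfloor n/2\rfloor$. The empirical measure $\mu''_u$ of the first $j$ particles is then $\mathcal G$-measurable. With $g'=\zeta_u\Pi(\mu_u-\mu''_u)$, we have
$$f_u-\mathbb E[f_u\mid\mathcal G]=\big(g'-\mathbb E[g'\mid\mathcal G]\big)+\big(\mathcal R_u-\mathbb E[\mathcal R_u\mid\mathcal G]\big).$$
Apply (B.3) and (B.7) to this difference, and add (B.8). Writing $D(u)=D^{\mathcal X_u}(u)\ge D^{\mathcal G}(u)$, we get
$$\mathbb E[f_u]^2_\tau\le C\Big(\frac{\kappa(\tau)}n+\mathfrak b(\tau)+\eta^2+D(u)\Big).\tag{B.9}$$

**Step 3: the full system.** Take $s=t$ and $\mathcal G=\mathcal X_t$ in (B.5). By (B.4), (B.9) and Lemma 4.5,
$$D(t)\le C\Big(\eta^2+\frac\Lambda n\Big)+C\int_0^tD(u)\,du.$$
Gronwall's inequality and (3.2) give
$$D(t)\le C\Big(\eta^2+\frac\Lambda n\Big),\qquad H_N(t)\le C(N\eta^2+\Lambda).\tag{B.10}$$

**Step 4: the marginals.** Fix $t$ and $j\le n/2$, and let $\mathcal G=\sigma(X_t^1,\dots,X^j_t)$. The variable $m_s$ is a symmetric functional of the bath paths. Lemma B.2, (B.4) and (B.10) therefore give
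$$\mathbb E\big\|\mathbb E[m_s\mid\mathcal G]\big\|^2\le C\,\frac jn\cdot\frac{\Lambda+H_n(t)}n\le C\Big(\eta^2+\frac{j\Lambda}{n^2}\Big).$$
Insert this and (B.8) into (B.5), and apply Gronwall's inequality in $s\in(0,t]$. By (3.2),
$$H_{j+1}(t)-H_j(t)\le CD^{\mathcal G}(t)\le C\Big(\eta^2+\frac{j\Lambda}{n^2}\Big).$$
For $j>n/2$, the same bound on the increment follows from (B.10). Summing over $j<k$ gives
$$H_k(t)\le C\Big(k\eta^2+\frac{k^2\Lambda}{N^2}\Big).$$
If $d\le2$, then $\Lambda\le C\lambda_h$. If $d\ge3$, then $\Lambda/N\le Ch^2\varepsilon\le C\eta^2$. This proves (4.3). The corollary follows by substituting the bandwidth and using Pinsker's inequality. ∎

*Proof of Proposition 5.1.* With $\mathsf m(r)=r\Xi(r)$, the bounded function $p$ solves
$$\partial_tp-\Delta p=\nabla\cdot(\mathsf m(p)\nabla\Phi).$$
Apply the local Hölder and Schauder estimates for the heat equation [13, Chapters III and IV] repeatedly, on nested cylinders of radius comparable to one around $x$. Each application costs a power of $\langle x\rangle$. Thus $p$ is smooth up to $t=0$, and its derivatives grow at most polynomially. Interpolation with the Gaussian envelope on unit balls shows that all its spatial derivatives have Gaussian decay.

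It follows that $v=\mathsf m'(p)\nabla\Phi$ has bounded first and second spatial derivatives, and that $\Xi(p)\Delta\Phi$ is bounded in $C_b^2$. Let $\mathcal P=\partial_t-\Delta-v\cdot\nabla$, so that $\mathcal Pp=p\,\Xi(p)\Delta\Phi$. Differentiating twice shows that $U=(p,\nabla p,\nabla^2p)$ satisfies $|\mathcal PU|\le C|U|$.

Let $\mathsf T_t$ be the Markov operator that solves $\mathcal Pu=0$ from time $0$ to time $t$. Duhamel's formula gives $|U_t|\le e^{Ct}\mathsf T_t|U_0|$, and the Feynman–Kac formula gives $p_t\ge e^{-Ct}\mathsf T_tp_0$. By Jensen's inequality,
$$|U_t|\le C\,\mathsf T_t(p_0^{2/3})\le C(\mathsf T_tp_0)^{2/3}\le Cp_t^{2/3}.\qquad∎$$

*Proof of Theorem 6.1.* Let $\mathsf A=\Delta+\bar b\cdot\nabla$ be the generator of the stationary diffusion. The symbol $o(\cdot)$ refers to $\eta\to0$, uniformly in time and in the shifts. Since $\Lambda/n=\varepsilon h^d\Lambda=o(\eta)$, (B.10) gives $\mathbb E\int J_2(\rho_t-\pi)=o(\eta)$. By (A.1) with arbitrarily small $\vartheta$,
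$$\mathbb E\int|e_t||\rho_t-\pi|=o(\eta).\tag{B.11}$$

**Step 1: one particle.** Let $\sigma$ be the sign of $\Xi''$. The radial function $\Delta\pi$ is negative at the origin and has integral zero, so it takes both signs. Choose an open annulus on which $\sigma\Xi'(\pi)\Delta\pi>0$. Choose a smooth radial $\phi$, with gradient compactly supported in this annulus, such that $\psi=F\cdot\nabla\phi$ satisfies $\sigma\psi\ge0$ everywhere and $\sigma\psi\ge1$ on some ball $O$.

Put $g=\psi\,\pi\,\Xi'(\pi)\in C_c^1$. Then $(g,\Delta\pi)>0$, and Taylor's formula gives
$$\pi\,\nabla\phi\cdot\beta_t\ge g\,e_t+c\,\mathbf 1_Oe_t^2.$$

For the linear term, expansion on each cell gives
$$(g,\Pi_\ell\pi-\pi)=-(g-\Pi_\ell g,\pi-\Pi_\ell\pi)=\frac{h^2}{12}(g,\Delta\pi)+o(h^2).$$
Together with (A.4), this yields
$$\mathbb E(g,e_t)\ge ch^2-C\|P_t^{N,1}-\pi\|_{\mathrm{TV}}-o(\eta).$$

For the quadratic term, Theorem 4.3 gives $\mathbb P(Y_t\in O_h)\ge c$ for small $\eta$. Lemma A.4 then gives $\mathbb E\int_O\widehat S_t^2\ge c\varepsilon-o(\eta)$. Moreover, $e_t^2\ge\vartheta(\frac12\widehat S_t^2-Ch^2)$ for every $\vartheta\in(0,1]$. Fix $\vartheta$ small enough that the term $ch^2$ above absorbs this loss. Using (B.11), we obtain
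$$\mathbb E[(\nabla\phi\cdot\beta_t)(Y_t)]=\mathbb E(\rho_t,\nabla\phi\cdot\beta_t)\ge c\eta-C\|P^{N,1}_t-\pi\|_{\mathrm{TV}}$$
for small $\eta$.

On the other hand, Itô's formula and $(\pi,\mathsf A\phi)=0$ give
$$\int_0^T\mathbb E[(\nabla\phi\cdot\beta_t)(Y_t)]\,dt=(P_T^{N,1}-\pi,\phi)-\int_0^T(P^{N,1}_t-\pi,\mathsf A\phi)\,dt.$$
Both $\phi$ and $\mathsf A\phi$ are bounded, so the total variation bound follows. Pinsker's inequality and (3.3) then give $\sup_tH_k(t)\ge ck\eta^2$.

**Step 2: correlations.** It remains to prove $\sup_tH_k\ge ck^2/N^2$ when $k\ge C_*N^2\eta^2$, where $C_*\ge2$ will be chosen large. This condition forces $k\ge2$, $N\eta^2\le1/C_*$ and $d=1$. By Theorem 4.2, $H_N\le C$. The constants below do not depend on $C_*$.

For bounded $\pi$-centred functions $f_1,f_2$, let
$$T_j=\frac1j\sum_{i,i'\le j}f_1(X_t^i)f_2(X_t^{i'}).$$
Under $\pi^{\otimes j}$, this statistic has mean $(\pi,f_1f_2)$ and a uniformly bounded exponential moment, by Hoeffding's inequality. The Donsker–Varadhan inequality therefore gives
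$$|\mathbb ET_j-(\pi,f_1f_2)|\le C\big(\sqrt{H_j}+H_j\big)\le C\sqrt{H_j}.$$
By exchangeability, $\mathbb ET_N=\mathbb ET_1+\frac{N-1}{k-1}(\mathbb ET_k-\mathbb ET_1)$. So the field $\nu_t=N^{-1/2}\sum_{i\le N}(\delta_{X^i_t}-\pi)$ satisfies, for all bounded $f_1,f_2$,
$$\big|\mathbb E(\nu_t,f_1)(\nu_t,f_2)-\operatorname{Cov}_\pi(f_1,f_2)\big|\le C\|f_1\|_\infty\|f_2\|_\infty\frac Nk\sqrt{H_k(t)}.\tag{B.12}$$
The bound for $T_N$ also gives $\mathbb E(\nu_t,f_1)^2\le C\|f_1\|_\infty^2$.

Now let $\phi\in C_c^\infty$ be odd, nonzero and supported near the origin, and put $g=F\phi'\pi\,\Xi'(\pi)$. Then
$$\operatorname{Cov}_\pi(\phi,g)=-\frac12\int\phi^2\,\big(F\pi^2\Xi'(\pi)\big)'\ne0,$$
because the derivative in the integrand equals $-2\pi(0)^2\Xi'(\pi(0))\ne0$ at the origin.

Taylor's formula and (A.1) give $(\rho_t,\phi'\beta_t)=(\mu_t-\pi,\Pi g)+\mathcal E_t$, where
$$|\mathcal E_t|\le Ch^2+C\int_{\operatorname{supp}\phi}\big(e_t^2+\chi_t+J_2(\rho_t-\pi)\big).$$
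By (A.4), $\mathbb E\mathcal E_t^2\le C\eta^2$. Here we use Cauchy–Schwarz for $e_t^2$ and for the part of $J_2$ where $|\rho_t-\pi|\le1$. For the remaining parts we use $\int\chi_t\le1$ and $\int|\rho_t-\pi|\le2$.

Itô's formula and exchangeability give
$$\frac12\frac d{dt}\mathbb E(\nu_t,\phi)^2=\mathbb E(\nu_t,\phi)(\nu_t,\mathsf A\phi)+\mathbb E\phi'(Y_t)^2+\sqrt N\,\mathbb E\big[(\nu_t,\phi)(\phi'\beta_t)(Y_t)\big].$$
The measures $\nu_t$ and $\sqrt N(\mu_t-\pi)$ differ by $O(N^{-1/2})$ in total variation. Also, $\mathbb E|\phi'\beta_t|(Y_t)\le C\sqrt\eta$ by Theorem A.1 and (B.11). Replace $\nu_t$ by $\sqrt N(\mu_t-\pi)$ in the last term, condition on $\mathcal X_t$, and change back. That term becomes
$$\mathbb E(\nu_t,\phi)(\nu_t,\Pi g)+O\big(\sqrt\eta+\sqrt N\eta\big).$$

Integrate over $[0,T]$ and apply (B.12) to every second moment. Since $(\pi,\phi\mathsf A\phi+\phi'^2)=0$ and $\|\Pi g-g\|_\infty\le Ch$, we find
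$$T\,|\operatorname{Cov}_\pi(\phi,g)|\le C\,\frac Nk\sup_{t\le T}\sqrt{H_k(t)}+C\big(\sqrt\eta+C_*^{-1/2}\big).$$
Taking $C_*$ large and $\eta_0$ small completes the proof. ∎

*Proof of Proposition 6.2.* Let $\Phi(x)=-x_1$, so that $F$ is the first unit vector. Let $p_0=\varphi^6$, with $\varphi\in C_c^\infty$, be a probability density that equals its maximum $r_*$ on $\{|x|\le3\}$. Put
$$\Xi(r)=1+\min\{(r-r_*)_+,1\}.$$
Then $p_t=(e^{t\Delta}p_0)(\cdot-tF)$ is at most $r_*$, so it solves (1.1). It has a Gaussian envelope, and we fix $R>C_0$. The derivative bounds of Assumption 3.3 hold for $p_0$ and pass to $p_t$ by Jensen's inequality. In particular, all of Theorem A.1 applies.

Suppose that $h^2\le\varepsilon$, so that $\varepsilon\le\eta\le2\varepsilon$, and that $\varepsilon$ is small. Let $O$ be the unit ball and $t_*=1/(8|\log\varepsilon|)$. For $t\le t_*$, the Gaussian tail bound gives $|\Pi p_t-r_*|\le C\varepsilon$ on $O$. Theorem A.1 gives
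$$\mathbb E\int J_2(\rho_t-p_t)\le Ct_*\varepsilon,\qquad\mathbb E\int\widehat S_t^4\le C\varepsilon^2.$$
By Lemma A.4, $\mathbb E\int_O\widehat S_t^2\ge c\varepsilon$. Hölder's inequality then gives $\mathbb E\int_O|\widehat S_t|\ge c\sqrt\varepsilon$.

On the other hand, Pinsker's inequality and Theorem A.1 give
$$\Big|\mathbb E\int_O\widehat S_t\Big|\le C\sqrt{t_*\varepsilon}+C\varepsilon^2=o(\sqrt\varepsilon).$$
Therefore $\mathbb E\int_O(r_t-r_*)_+\ge c\sqrt\varepsilon$. Since $F\cdot\beta_t\ge c(r_t-r_*)_+$ everywhere, (A.1) yields
$$\mathbb E[F\cdot\beta_t(Y_t)]\ge\mathbb E(p_t,F\cdot\beta_t)-C\,\mathbb E\int|e_t||\rho_t-p_t|\ge c\sqrt\varepsilon-C\varepsilon.$$

Integrating in time, the means of $x_1$ under $P^{N,1}_{t_*}$ and $p_{t_*}$ differ by at least $ct_*\sqrt\varepsilon$. The coordinate $x_1$ is uniformly subgaussian under $p_t$, so the Donsker–Varadhan inequality gives $H_1(t_*)\ge ct_*^2\varepsilon$. The claim follows from (3.3). ∎
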